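\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ptop}{P_{\mathrm{top}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Rate functions and irregular sets]{Rate functions and irregular sets for almost additive sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Bomfim and Varandas on almost additive sequences of potentials. All the properties of their rate function, including strict convexity on its whole domain, are read off from one strict inequality between equilibrium states. The pressure of the sets of deviating points is bounded by one covering estimate. Two examples show how the statement of the second theorem has to be read.
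\end{abstract}

\maketitle

\section{Introduction}

Multifractal analysis sorts the points of a dynamical system by the long-term behaviour of an average and measures the size of each class. Large deviations theory estimates the probability that the same average is atypical at a large finite time. For Birkhoff averages of H\"older functions on repellers, both questions are answered by the Legendre transform of the pressure (see e.g.\ \cite{Pe97,BV17}). Lyapunov exponents of non-conformal maps and local entropies lead to sequences of potentials that are only approximately additive.

Let $f$ be a continuous map of a compact metric space $M$. A sequence $\Phi=\{\varphi_n\}$ in $C(M,\R)$ is \emph{almost additive} if
$$
\sup_{k,n\ge1}\|\varphi_{k+n}-\varphi_k-\varphi_n\circ f^k\|_\infty<\infty .
$$
It is \emph{asymptotically additive} if $\limsup_n\frac1n\|\varphi_n-S_ng\|_\infty$ can be made arbitrarily small by a choice of $g\in C(M,\R)$, where $S_ng=\sum_{j<n}g\circ f^j$. The first property implies the second \cite[Proposition~A.5]{FH10}.

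Bomfim and Varandas \cite{BV15} proved two main theorems about such sequences. The first constructs a rate function as a limit of Legendre transforms of H\"older approximations, and establishes its variational and convexity properties. The second bounds the pressure of sets of points with atypical averages by a large deviations rate. Their proof of the first theorem carries properties from the approximations to the limit. It uses the convergence of equilibrium states, the additive conditional variational principle, and an exchange of a limit with a constrained supremum. Strict convexity then requires a differential equation and a cohomology theorem.

Much of that theorem can now be assembled from other results. Differentiability of the pressure and conditional variational principles are due to Barreira and Doutor \cite{BD09} and Feng and Huang \cite{FH10}. Holanda and Santana \cite{HS} proved a Liv\v{s}ic theorem for almost additive sequences. The large deviations principle with the Legendre transform as rate is in \cite{CJPS}. Strict convexity follows from differentiability by the duality theory in \cite[\S26]{Ro70}, as Cantrell, Carrasco, Corso and Rodr\'iguez Hertz \cite{CCCR} show for quasimorphisms on subshifts. Cuneo \cite{Cu20} reduces asymptotically additive sequences to continuous potentials, although these cannot always be taken H\"older \cite{HS}.

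Our proof of the first theorem uses none of these results and takes about a page. It needs the variational principle, upper semicontinuity of entropy, and the theorem of Barreira and Mummert that provides the equilibrium states appearing in the statement. The Gibbs property shows that different potentials $\Phi+t\Psi$ have different equilibrium states. This gives the strict inequality \eqref{eq:key}, which identifies the maximizer in the Legendre transform and the minimizer in the variational formula at once. It also shows that the derivatives of the free energy and of the rate function are inverse to each other. The approximations enter only in a final paragraph.

The economy lies in this arrangement, and the individual devices are classical. Equilibrium states as tangents to the pressure, and their continuity under uniqueness, come from the additive theory \cite[Chapter~9]{Wa82}. The comparison of two Gibbs estimates is Bowen's \cite[Chapter~1]{Bo75}. For the second theorem we shorten the covering argument of \cite{BV15,BV17}.

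Section~\ref{sec:statements} contains the definitions and statements. The two theorems and their corollaries are proved in Sections~\ref{sec:free} and~\ref{sec:frac}. Section~\ref{sec:examples} gives counterexamples to a literal reading of the second theorem of \cite{BV15}.

\section{Statement of the main results}\label{sec:statements}

\subsubsection*{Pressure, equilibrium states and Gibbs measures}

Put $d_n(x,y)=\max_{0\le j\le n}d(f^jx,f^jy)$ and $B(x,n,\vep)=\{y:d_n(x,y)\le\vep\}$. A set is \emph{$(n,\vep)$-separated} if its points are at mutual $d_n$-distance greater than $\vep$. For an asymptotically additive $\Phi$ and $Z\subset M$ let
$$
C_\alpha(Z,\vep)=\lim_{N\to\infty}\inf\sum_i e^{\varphi_{n_i}(x_i)-\alpha n_i},
$$
where the infimum is over countable covers of $Z$ by balls $B(x_i,n_i,\vep)$ with $n_i\ge N$. The \emph{pressure} of $Z$ is $P_Z(f,\Phi)=\lim_{\vep\to0}\inf\{\alpha:C_\alpha(Z,\vep)=0\}$, and $\Ptop(f,\Phi)=P_M(f,\Phi)$.

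Let $\cM_1(f)$ be the compact space of invariant probabilities, and let $\cF_*(\Phi,\eta)=\lim_n\frac1n\int\varphi_n\,d\eta$. For continuous $g$ and invariant $\eta$,
\begin{equation}\label{eq:approx}
\Big|\cF_*(\Phi,\eta)-\int g\,d\eta\Big|\le\limsup_{n\to\infty}\frac1n\|\varphi_n-S_ng\|_\infty .
\end{equation}
So $\cF_*(\Phi,\cdot)$ is continuous, being a uniform limit of continuous functions. The variational principle \cite{FH10,ZZC11} states that
$$
\Ptop(f,\Phi)=\sup\{h_\eta(f)+\cF_*(\Phi,\eta):\eta\in\cM_1(f)\},
$$
and a maximizing measure is an \emph{equilibrium state}.

Suppose $P=\Ptop(f,\Phi)$ is finite. A probability $\mu$ is \emph{weak Gibbs} for $\Phi$ if for each small $\vep$ there are constants $K_n(\vep)=e^{o(n)}$ with
\begin{equation}\label{eq:gibbs}
K_n(\vep)^{-1}\le\frac{\mu(B(x,n,\vep))}{e^{\varphi_n(x)-nP}}\le K_n(\vep)
\end{equation}
for all $n\ge 1$ and $\mu$-almost all $x$. Let
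$$
\gamma_n(\Phi,\vep)=\sup\{|\varphi_n(x)-\varphi_n(y)|:d_n(x,y)\le\vep\}.
$$
The sequence has \emph{bounded distortion} if $\gamma_n(\Phi,\vep)=O(1)$ for some $\vep>0$. It satisfies the \emph{weak Bowen condition} if $\gamma_n(\Phi,\vep)=o(n)$ for some $\vep>0$.

\subsubsection*{The Legendre transform of the free energy}

Except in Theorem~\ref{thm:B}, its proof and the examples, $f$ is the restriction of a $C^1$ map to a topologically mixing isolated repeller, or a mixing subshift of finite type, and $M$ is the space on which it acts. Such a map is expansive, so $\eta\mapsto h_\eta(f)$ is finite and upper semicontinuous \cite{Wa82}.

\begin{theorem}[Barreira \cite{Ba06}, Mummert \cite{Mu06}]\label{thm:BM}
An almost additive sequence $\Phi$ with bounded distortion has exactly one equilibrium state $\mu_\Phi$. This measure is ergodic and satisfies \eqref{eq:gibbs} at every point, with constants independent of $n$.
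\end{theorem}

Let $\Phi$ and $\Psi=\{\psi_n\}$ be almost additive with bounded distortion. Then so is $\Phi+t\Psi$ for every $t\in\R$. Set $\mu_t=\mu_{\Phi+t\Psi}$ and
\begin{gather*}
m(t)=\cF_*(\Psi,\mu_t),\qquad s_0=m(0),\qquad U=(\inf m,\sup m),\\
\cE(t)=\Ptop(f,\Phi+t\Psi)-\Ptop(f,\Phi),\qquad I(s)=\sup_{u\in\R}\,(us-\cE(u)).
\end{gather*}

An \emph{admissible family} for $\Psi$ consists of H\"older functions $g_\xi$, $0<\xi<1$, with $\limsup_n\frac1n\|\psi_n-S_ng_\xi\|_\infty<\xi$. One calls $\Psi$ \emph{cohomologous to a constant} if it has an admissible family whose members are cohomologous to constants for small $\xi$. We need only one evident case of this: if $\psi_n/n$ converges uniformly to a constant $c$, then $g_\xi\equiv c$ is such a family.

Given admissible families $p_\xi$ for $\Phi$ and $g_\xi$ for $\Psi$, put
$$
\cE_\xi(u)=\Ptop(f,p_\xi+ug_\xi)-\Ptop(f,p_\xi),\qquad I_\xi(s)=\sup_{u\in\R}\,(us-\cE_\xi(u)).
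$$
The rate function of \cite{BV15} is defined on $U$ as $\lim_{\xi\to0}I_\xi$. The following result contains \cite[Theorem~A]{BV15}, where strict convexity is asserted near $s_0$.

\begin{maintheorem}\label{thm:A}
Let $\Phi,\Psi$ be almost additive with bounded distortion, and suppose that $\Psi$ is not cohomologous to a constant. Then $\cE$ is $C^1$ and $s_0\in U$. For any admissible families, $I_\xi(s)\to I(s)$ as $\xi\to0$ for all $s\in U$. Moreover:
\begin{itemize}
\item[i.] $I(\cE'(t))=t\cE'(t)-\cE(t)$ for all $t\in\R$;
\item[ii.] $I$ is non-negative and convex, and $\inf_{(a,b)}I=\min\{I(a),I(b)\}$ whenever $(a,b)$ meets $U$ and does not contain $s_0$;
\item[iii.] for all $s\in U$,
$$
I(s)=\min_{\eta\in\cM_1(f)}\{\Ptop(f,\Phi)-h_\eta(f)-\cF_*(\Phi,\eta):\cF_*(\Psi,\eta)=s\};
$$
\item[iv.] $I$ vanishes only at $s_0$, and is $C^1$ and strictly convex on all of $U$.
\end{itemize}
\end{maintheorem}

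\subsubsection*{Large deviations}

As in \cite{BV15}, the function $I$ governs the deviations of $\psi_n/n$.

\begin{maincorollary}\label{cor:A}
Under the hypotheses of Theorem~\ref{thm:A}, for closed $F\subset\R$ and open $O\subset\R$,
\begin{align*}
\limsup_{n\to\infty}\tfrac1n\log\mu_\Phi(\psi_n/n\in F)&\le-\inf_FI,\\
\liminf_{n\to\infty}\tfrac1n\log\mu_\Phi(\psi_n/n\in O)&\ge-\inf_OI .
\end{align*}
\end{maincorollary}

\subsubsection*{Pressure estimates for the irregular set}

Let $J\subset\R$, and let $J_\delta$ be its open $\delta$-neighbourhood. Define
\begin{align*}
\overline Y_J&=\{x:\liminf_n\dist(\psi_n(x)/n,J)=0\},&
\overline X_J&=\{x:\limsup_n\psi_n(x)/n\in J\},\\
\underline Y_J&=\{x:\lim_n\dist(\psi_n(x)/n,J)=0\},&
\underline X_J&=\{x:\liminf_n\psi_n(x)/n\in J\}.
\end{align*}
Let $X(J)$ be the set where $\lim_n\psi_n/n$ exists and lies in $J$, and write $X(s)=X(\{s\})$. All these sets are contained in $\overline Y_J$. For $J=\R\setminus(s_0-c,s_0+c)$, the sets $\overline Y_J$ and $\underline Y_J$ are the deviation sets of \cite{BV15}, on which the upper, respectively lower, limit of $|\psi_n/n-s_0|$ is at least $c$. Finally put
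$$
L_{J,\mu}=-\limsup_{n\to\infty}\tfrac1n\log\mu(\psi_n/n\in J)\in[0,\infty].
$$

\begin{maintheorem}\label{thm:B}
Let $f$ be a continuous map of a compact metric space, let $\Phi$ be almost additive, and let $\mu$ be a fully supported weak Gibbs measure for $\Phi$. Suppose that $\Psi\subset C(M,\R)$ is asymptotically additive or satisfies the weak Bowen condition. Then for all $J\subset\R$ and $\delta>0$,
$$
P_{\underline Y_J}(f,\Phi)\le P_{\overline Y_J}(f,\Phi)\le\Ptop(f,\Phi)-L_{J_\delta,\mu}\le\Ptop(f,\Phi).
$$
In particular, $\underline X_J$ and $\overline X_J$ have pressure at most $\Ptop(f,\Phi)-L_{J_\delta,\mu}$. If $\mu$ is not fully supported, the same holds after intersecting each set with $\supp\mu$.
\end{maintheorem}

In \cite[Theorem~B]{BV15} it is also assumed that $\mu$ is the unique equilibrium state and that $J$ is a closed interval. The weak Bowen case there carries further conditions on $\Psi$. None of these is needed. Two points about that statement require comment.

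First, its proof applies \eqref{eq:gibbs} at every point, which forces full support. Without this the bound fails off the support (Section~\ref{ex:support}).

Second, its chain of inequalities is written for $\underline X_J$ and $\overline X_J$, but these symbols are used in \cite[Section~4]{BV15} in the sense of the nested sets $\underline Y_J\subset\overline Y_J$. Theorem~\ref{thm:B} gives the whole chain in that sense. With the literal definitions it gives everything except $P_{\underline X_J}\le P_{\overline X_J}$, and that inequality is false in general (Section~\ref{ex:odometer}). On repellers we have equality.

\begin{maincorollary}\label{cor:B}
Under the hypotheses of Theorem~\ref{thm:A}, let $J$ be an interval that meets $U$, and let $c_*$ be the point of its closure nearest to $s_0$. Then each of $X(c_*)$, $X(J)$, $\underline X_J$, $\overline X_J$, $\underline Y_J$ and $\overline Y_J$ has pressure $\Ptop(f,\Phi)-I(c_*)$.
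\end{maincorollary}

This formula is stated in \cite{BV15} for $\Phi=0$, and its additive version is in \cite{BV17}.

\section{The free energy and its Legendre transform}\label{sec:free}

\subsection{A strict inequality}

Assume the hypotheses of Theorem~\ref{thm:A}. For $\eta\in\cM_1(f)$ write $\Psi_*(\eta)=\cF_*(\Psi,\eta)$ and
$$
D(\eta)=\Ptop(f,\Phi)-h_\eta(f)-\cF_*(\Phi,\eta).
$$
Then $\Psi_*$ is continuous and $D$ is lower semicontinuous. The variational principle and the uniqueness of $\mu_u$ say that, for every $u\in\R$,
\begin{equation}\label{eq:vp}
u\Psi_*(\eta)-\cE(u)\le D(\eta),\quad\text{with equality exactly when }\eta=\mu_u .
\end{equation}
In particular $\cE$ is a finite supremum of affine functions, hence convex and continuous.

\begin{lemma}\label{lem:key}
The function $m$ is continuous, and
\begin{equation}\label{eq:key}
u\,m(t)-\cE(u)<t\,m(t)-\cE(t)=D(\mu_t)\qquad\text{whenever }u\ne t .
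\end{equation}
\end{lemma}

\begin{proof}
Suppose $\mu_u=\mu_t$ with $u\neq t$. Dividing the two estimates \eqref{eq:gibbs} for this measure shows that $(u-t)\psi_n-n(\cE(u)-\cE(t))$ is bounded uniformly in $x$ and $n$. Then $\psi_n/n$ converges uniformly to a constant, which is excluded. So $\mu_u\ne\mu_t$, and \eqref{eq:key} is \eqref{eq:vp} for $\eta=\mu_t$, at the parameters $u$ and $t$.

If $t_k\to t$ and $\mu_{t_k}\to\eta$, then
$$
D(\eta)\le\liminf_kD(\mu_{t_k})=\lim_k\big(t_k\Psi_*(\mu_{t_k})-\cE(t_k)\big)=t\Psi_*(\eta)-\cE(t),
$$
so $\eta=\mu_t$ by \eqref{eq:vp}. By compactness $t\mapsto\mu_t$ is continuous, and so is $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Apply \eqref{eq:key} as it stands and with $t$ and $u$ exchanged. This gives
\begin{equation}\label{eq:slopeE}
m(t)<\frac{\cE(u)-\cE(t)}{u-t}<m(u)\qquad(t<u).
\end{equation}
Since $m$ is continuous, $\cE'=m$, and $m$ is an increasing homeomorphism of $\R$ onto $U$. In particular $s_0\in U$.

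\smallskip
\emph{Items i and iii.} By \eqref{eq:key}, the supremum defining $I(m(t))$ is attained at $u=t$, so
\begin{equation}\label{eq:I}
I(m(t))=t\,m(t)-\cE(t)=D(\mu_t).
\end{equation}
The first equality is item i. Taking the supremum over $u$ in \eqref{eq:vp} gives $I(\Psi_*(\eta))\le D(\eta)$ for every $\eta$, and by \eqref{eq:I} equality holds at $\eta=\mu_t$. Every $s\in U$ equals some $m(t)=\Psi_*(\mu_t)$, so item iii follows.

\smallskip
\emph{Items ii and iv.} Substituting $\cE(t)=t\,m(t)-I(m(t))$, and the same for $u$, turns \eqref{eq:slopeE} into
$$
t<\frac{I(m(u))-I(m(t))}{m(u)-m(t)}<u\qquad(t<u).
$$
Hence $I'=m^{-1}$ on $U$, and $I$ is $C^1$ and strictly convex there. Also $I'(s_0)=0$ and $I(s_0)=-\cE(0)=0$. On $\R$ the function $I$ is convex, as a supremum of affine functions. It is therefore positive away from $s_0$ and monotone on each side of $s_0$. If $(a,b)$ meets $U$ and omits $s_0$, its endpoint nearer to $s_0$ lies in $U$, where $I$ is continuous. So $\inf_{(a,b)}I$ is the value at that endpoint, which is $\min\{I(a),I(b)\}$.

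\smallskip
\emph{Convergence of $I_\xi$.} By \eqref{eq:approx} and the variational principle,
$$
|\cE_\xi(u)-\cE(u)|\le(2+|u|)\,\xi\qquad(u\in\R).
$$
Fix $s=m(t)$. By \eqref{eq:key}, the function $us-\cE(u)$ is strictly larger at $u=t$ than at $u=t\pm1$. For small $\xi$ the same is then true of the concave function $us-\cE_\xi(u)$. So both functions attain their suprema in $[t-1,t+1]$, and $|I_\xi(s)-I(s)|\le(3+|t|)\,\xi$. This proves Theorem~\ref{thm:A}. \qed

\subsection{Proof of Corollary~\ref{cor:A}}

Fix $t$ and a small $\vep$, and let $F_n$ be a maximal $(n,\vep)$-separated set. The $\vep$-balls around its points cover $M$, and the $\vep/2$-balls are disjoint. Bounded distortion and the Gibbs estimates for $\mu_0$ and $\mu_t$ give
\begin{align*}
\int e^{t\psi_n}\,d\mu_0&\asymp\sum_{x\in F_n}e^{\varphi_n(x)+t\psi_n(x)-n\Ptop(f,\Phi)}\\
&=e^{n\cE(t)}\sum_{x\in F_n}e^{\varphi_n(x)+t\psi_n(x)-n\Ptop(f,\Phi+t\Psi)}\asymp e^{n\cE(t)},
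\end{align*}
where $\asymp$ means equality up to factors bounded above and below independently of $n$. Thus $\frac1n\log\int e^{t\psi_n}d\mu_0\to\cE(t)$. When this limit is finite and differentiable on $\R$, the G\"artner--Ellis theorem \cite[Theorem~2.3.6]{DZ98} gives the large deviations principle for $\psi_n/n$, with its Legendre transform as rate. \qed

\section{Multifractal estimates for irregular sets}\label{sec:frac}

\subsection{Proof of Theorem~\ref{thm:B}}

Write $P=\Ptop(f,\Phi)$ and $S=\supp\mu$. It suffices to show that $\overline Y_J\cap S$ has pressure at most $P-L_{J_\delta,\mu}$.

For every small $\vep$ we have $\gamma_n(\Psi,\vep)\le\delta n/2$ for all large $n$. Under the weak Bowen condition this is immediate. In the asymptotically additive case, choose a continuous $g$ with $\|\psi_n-S_ng\|_\infty\le\delta n/8$ for large $n$, and take $\vep$ so small that $|g(x)-g(y)|\le\delta/4$ when $d(x,y)\le\vep$.

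Fix such an $\vep$. Let $G\subset S$ be a set of full measure on which \eqref{eq:gibbs} holds at radius $\vep/2$; it is dense in $S$. Let $V_n$ be the open set $\{\psi_n/n\in J_{\delta/2}\}$, and let $F_n$ be a maximal $(n,\vep)$-separated subset of $V_n\cap G$. The finitely many closed balls $B(x,n,\vep)$, $x\in F_n$, cover $V_n\cap G$, and hence $V_n\cap S$. The balls $B(x,n,\vep/2)$ are disjoint, and for large $n$ they lie in $\{\psi_n/n\in J_\delta\}$. Therefore
$$
\sum_{x\in F_n}e^{\varphi_n(x)-\alpha n}\le K_n(\vep/2)\,e^{(P-\alpha)n}\,\mu(\psi_n/n\in J_\delta).
$$
If $\alpha>P-L_{J_\delta,\mu}$, the right side decays exponentially, so it is summable in $n$. Each point of $\overline Y_J$ lies in infinitely many $V_n$. So for every $N$ the balls $B(x,n,\vep)$ with $n\ge N$ and $x\in F_n$ cover $\overline Y_J\cap S$, and their total weight tends to zero as $N\to\infty$. Thus $C_\alpha(\overline Y_J\cap S,\vep)=0$, which gives the bound. \qed

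\subsection{Proof of Corollary~\ref{cor:B}}

Again write $P=\Ptop(f,\Phi)$. The point $c_*$ lies between $s_0$ and a point of $J\cap U$, so $c_*\in U$. By Theorem~\ref{thm:B} and Corollary~\ref{cor:A}, the pressure of $\overline Y_J$ is at most $P-\inf_{\overline{J_\delta}}I$. As $\delta\to0$ this tends to $P-I(c_*)$, because $I$ is monotone on each side of $s_0$ and continuous on $U$. All six sets lie in $\overline Y_J$, so this is the upper bound.

Each of the six sets contains $X(s)$ for $s=c_*$, or for points $s\in J\cap U$ arbitrarily close to $c_*$. So it remains to prove that $P_{X(s)}(f,\Phi)\ge P-I(s)$ for $s=m(t)$. We use the usual mass distribution argument.

Kingman's theorem and ergodicity give $\mu_t(X(s))=1$. Given $\zeta>0$, there are thus $N$ and a set $Z\subset X(s)$ with $\mu_t(Z)>0$ on which $|\psi_n-ns|\le\zeta n$ for all $n\ge N$. Let $\vep$ be small. If $n\ge N$ and $B(x,n,\vep)$ meets $Z$, then the Gibbs estimate, bounded distortion and \eqref{eq:I} give
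$$
\mu_t(B(x,n,\vep))\le Ke^{\varphi_n(x)+t\psi_n(x)-nP-n\cE(t)}\le K'e^{\varphi_n(x)-\alpha n},
$$
where $\alpha=P-I(s)-|t|\zeta$ and $K'$ does not depend on $x$ or $n$. Summing over a cover gives $C_\alpha(X(s),\vep)\ge\mu_t(Z)/K'>0$. Hence $P_{X(s)}(f,\Phi)\ge\alpha$, and we let $\zeta\to0$. \qed

\section{Examples}\label{sec:examples}

The following examples satisfy all the hypotheses of \cite[Theorem~B]{BV15}. They justify the two comments after Theorem~\ref{thm:B} and are not used in the proofs.

\subsection{Points outside the support}\label{ex:support}

Let $f$ be the identity on $\{p,q\}$, and let $\varphi_n=\psi_n$ equal $0$ at $p$ and $-n$ at $q$. The unique equilibrium state is the Dirac mass $\mu$ at $p$, and it satisfies \eqref{eq:gibbs} almost everywhere. For $J=[-2,-1]$ and $\delta<1$ we have $L_{J_\delta,\mu}=\infty$. But $\overline X_J=\{q\}$ has pressure $-1$.

\subsection{Lower and upper limits}\label{ex:odometer}

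We construct a subshift whose unique equilibrium state satisfies \eqref{eq:gibbs} at every point, and for which $P_{\underline X_J}>P_{\overline X_J}$. Let $v$ be the valuation on the $2$-adic integers $\Z_2$, with $v(0)=\infty$. Put
\begin{gather*}
x(z)=1\,0^{v(z)}\,1\,0^{v(z+1)}\,1\,0^{v(z+2)}\cdots,\\
M=\{0^\infty\}\cup\{0^kx(z):z\in\Z_2,\ 0\le k\le v(z-1)\}.
\end{gather*}
The map $z\mapsto x(z)$ is continuous and injective, and $M$ is a subshift. For $z\neq0$ the first return to the cylinder $[1]$ is the odometer $z\mapsto z+1$, which is uniquely ergodic with zero entropy. The mean return time is $2$. So there are exactly two ergodic measures, both of zero entropy. One is the Dirac mass at $0^\infty$. The other, $\mu$, gives $\{0^kx(z):z\in A\}$ half the Haar measure of $A$, for Borel sets $A\subset\{z:v(z-1)\ge k\}$.

Let $\varphi$ equal $\log2$ on $[1]$ and $-\log2$ on $[0]$, and let $\varphi_n=S_n\varphi$. The two ergodic measures give $\varphi$ the integrals $-\log 2$ and $0$. Hence $\Ptop(f,\Phi)=0$ and $\mu$ is the unique equilibrium state.

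\smallskip
\emph{The weak Gibbs property.} Let $w$ be a word of $M$ of length $n$, with $j$ ones and with longest run of zeros of length $\ell$. By invariance, $\mu[w]\le\mu[0^\ell]=2^{-\ell}$, with equality if $w=0^n$. Otherwise $w$ begins some $0^kx(z)$ with $k\le\ell$. This persists when $z$ varies in its class modulo $2^{\ell+1}$, so $\mu[w]\ge2^{-\ell-2}$.

The runs of zeros in $w$ have as lengths the valuations of $j+1$ consecutive elements of $\Z_2$, with the first and last possibly truncated. So the number of runs of length at least $r\ge1$ is $j2^{-r}+O(1)$, and it is at most one when $2^r>n+1$. Summing over $r$ gives $n-j=j+\ell+O(\log n)$. Thus
$$
\varphi_n(x)=-\ell_n(x)\log2+O(\log n)
$$
uniformly in $x$, where $\ell_n(x)$ is the length of the longest run of zeros among the first $n$ symbols of $x$. Together with the bounds on $\mu[w]$, this proves \eqref{eq:gibbs} at every point.

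\smallskip
\emph{The two sets.} Take $\psi_n=\varphi_n/\log2$ and $J=[-\frac23,-\frac13]$. If $x$ ends in $0^\infty$, then $\psi_n(x)/n\to-1$. Otherwise $x$ has infinitely many \emph{record} runs, that is, runs longer than all earlier ones. Two runs of length at least $r$ are separated by at least $2^r$ ones. So $n\ge2^{\ell_n(x)}$ just before each record run after the first, and $\limsup_n\psi_n(x)/n=0$. Hence $\overline X_J$ is empty and has pressure $-\infty$.

In $x(z)$, a record run of length $r$ fixes $z$ only modulo $2^{r+1}$. The next record run begins $2^r$ ones later, and the further digits of $z$ can give it any length greater than $r$. Starting from $v(z)=1$, choose the digits so that each record run is as long as the word preceding it. Then $\ell_n\le n/2$, with equality infinitely often, so $\liminf_n\psi_n(x(z))/n=-\frac12$. Thus $\underline X_J$ is non-empty, and its pressure is at least $\min\varphi=-\log2$.

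\end{document}
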